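\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\G{\mathbb G}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Robust non-existence of almost-periodic solutions]{Averaging and robust non-existence\\ of almost-periodic solutions\\ in parabolic and Duffing equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Topological methods produce recurrent solutions of almost-periodic equations. We show that almost-periodic solutions may be missing, not only for a given equation but for all nearby ones. We first construct a scalar parabolic equation on $\R^N$ for which this happens at arbitrarily high frequencies, although the averaged equation has an isolated equilibrium with nontrivial Conley index. We then prove that it happens for the classical equation $\ddot x+c\dot x+kx+x^3=\Lambda(\cos t+b\cos\nu t)$, where $0<b,\nu<1$, $\nu$ is irrational and $c\geq c_0(b)$, for every sufficiently large $\Lambda$. Finally, for any positive damping, we determine the frequency modules in which the forces admitting an almost-periodic solution are dense.
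\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the parabolic equation
\begin{equation}\label{par}
u_t-\Delta u=F(\omega t,x,u),\quad (t,x)\in\R\times\R^N,
\end{equation}
and with Duffing's equation
\begin{equation}\label{duf}
\ddot x+c\dot x+kx+x^3=f(t),\quad c>0,\ k\in\R,
\end{equation}
where $F$ and $f$ are almost-periodic in time. We ask whether these equations have almost-periodic solutions. Almost-periodicity is meant in the sense of Bohr, and no restriction is placed on the frequencies of the solution.

According to Bogolyubov's principle \cite{BM}, a {\it hyperbolic} equilibrium of an averaged equation gives rise to an almost-periodic solution for all large $\omega$. Ward \cite{ward} replaced hyperbolicity by the nontriviality of a Conley index, and obtained {\it bounded} solutions of ordinary differential equations. Prizzi \cite{prizzi} carried the method over to (\ref{par}) and obtained solutions which are {\it recurrent} in the sense of Birkhoff.

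The situation for (\ref{duf}) is similar. The equation is dissipative, so it always has recurrent solutions, and it has a periodic solution whenever $f$ is periodic \cite{massera}. The corresponding question for a sum of two incommensurable harmonics is the problem of {\it combination tones}; see Stoker \cite{stoker} and, for $c=0$, Moser \cite{moser}. Almost-periodic solutions of damped oscillators have been found when the force is small, when the damping is large compared with the force, or under contraction hypotheses. We refer to \cite{LS} for the classical theory and to \cite{GV,KK,WL} for recent results.

Equations with bounded solutions but no almost-periodic ones were constructed by Opial \cite{opial}, Fink and Frederickson \cite{FF}, Zhikov and Levitan \cite{ZL} and Johnson \cite{johnson}. Ortega \cite{ortega} showed by examples that degree theory does not apply to almost-periodic problems. These equations are specially designed, and they leave open the possibility that the phenomenon is exceptional. Results for first order scalar problems point in that direction. Campos and Tarallo \cite{CT} found almost-periodic solutions for jumping nonlinearities and all large multiples of a trigonometric polynomial, and Wang, Zhou and J\"ager \cite{WZJ} proved a genericity theorem for mode-locking. One could thus hope for a {\it closing lemma}: an arbitrarily small perturbation of the equation should create an almost-periodic solution. On a circle this can be prevented by the homotopy class of the system (see \cite{HO}), but that obstruction is absent in a linear phase space.

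Our aim is to show that there is no such closing lemma, and that non-existence occurs in the most familiar equations. We prove the following.

\begin{itemize}
\item[\bf(A)] {\it There is a quasi-periodic $F$, with two prescribed independent frequencies, which satisfies the hypotheses of \cite{prizzi} and for which, along a sequence $\omega_j\to\infty$, neither (\ref{par}) nor any small perturbation of it has an almost-periodic solution} (Theorem \ref{thmA}).
\item[\bf(B)] {\it For every $b\in\,]0,1[$ there is $c_0$ such that, if $c\geq c_0$, $k\in\R$ and $\nu\in\,]0,1[$ is irrational, then for all sufficiently large $\Lambda$ the equation
\begin{equation}\label{two}
\ddot x+c\dot x+kx+x^3=\Lambda(\cos t+b\cos\nu t)+h(t)
\end{equation}
has no almost-periodic solution, for any $h$ with $|h|\leq\Lambda^{1/2}$} (Theorems \ref{thmB} and \ref{tones}).
\item[\bf(C)] {\it Let $c>0$ and $k\in\R$ be arbitrary. Among the almost-periodic forces with frequencies in a given subgroup of $\R$, those for which (\ref{duf}) has an almost-periodic solution are dense if and only if the subgroup has rank at most one} (Corollary \ref{dense}).
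\end{itemize}

To our knowledge, {\bf(B)} is new even for $h=0$. No arithmetic condition is needed and no large value of $\Lambda$ is excluded. We do not know whether {\bf(B)} holds for $c<c_0$, or whether {\bf(A)} can be obtained for all large $\omega$.

Both proofs rest on one observation. An almost-periodic solution can be continued with respect to the phase of the forcing, continuously in the {\it uniform} norm. This is impossible if a change of phase creates an oscillation and the dynamics then keeps doubling the number of oscillations. The argument is a topological counterpart of the {\it phase sensitivity} of Pikovsky and Feudel \cite{PF}. It uses only $C^0$ estimates, which explains its robustness. The difficulty is that these estimates must hold for {\it all} bounded solutions.

Section 2 describes the obstruction. In Section 3 we build it into (\ref{par}). The idea of realizing prescribed dynamics on the kernel of a Schr\"odinger operator comes from Dancer \cite{dancer}, Pol\'a\v cik \cite{polacik} and Prizzi and Rybakowski \cite{PR}. Sections 4 and 5 treat (\ref{duf}) and are independent of Section 3. There the fast variable is the angle of the oscillator. Its action is an adiabatic invariant, up to damping, except at the zeros of the force, where it jumps. For periodic forces this picture goes back to the asymptotic studies of Byatt-Smith \cite{BS} and of Eilenberger and Schmidt \cite{ES}. We prove all the estimates that we need.

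\section{The obstruction and its model}

We write $\T^d=\R^d/2\pi\Z^d$ and $\osc_Sy=\sup_Sy-\inf_Sy$. If $y$ is continuous on a compact interval $S$ and $\osc_Sy\geq mK$, then $S$ contains $m$ non-overlapping intervals on each of which $y$ oscillates by at least $K$.

\begin{lem}\label{lift}
Let $\G=\R$ or $\Z$, let $\alpha\in\R^d$ be such that $\G\alpha$ is dense in $\T^d$, and let $u\colon\G\to\R^m$ be almost-periodic. There is a continuous map $\theta\mapsto u_\theta$ from $\R^d$ to $C_b(\G,\R^m)$ with the following property: for every $\theta$ there are $t_i\in\G$ such that $t_i\alpha\to\theta$ in $\T^d$ and $u(\cdot+t_i)\to u_\theta$ uniformly.
\end{lem}
\begin{proof}
By Bochner's criterion, the closure $G$ of $\{(t\alpha,u(\cdot+t))\mid t\in\G\}$ in $\T^d\times C_b$ is a compact abelian group. The first projection is a homomorphism onto $\T^d$, so its dual embeds $\Z^d$ in the character group $\hat G$. Since $\R^d$ is divisible, the inclusion $\Z^d\subset\R^d$ extends to a homomorphism $\lambda\colon\hat G\to\R^d$. By Pontryagin duality, the character $\chi\mapsto e^{i\theta\cdot\lambda(\chi)}$ of $\hat G$ is an element of $G$. It depends continuously on $\theta$ and its first component is $\theta$. We take its second component as $u_\theta$.
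\end{proof}

Let $(y_n)$ be a sequence of continuous real functions on an interval, and fix $\delta>0$. We call a compact subinterval $S$ an {\it $n$-crossing} if $\osc_Sy_n\geq\delta$.

\begin{lem}\label{cross}
Suppose that there is a $1$-crossing of length at most $\ell$, and that every $n$-crossing of length at most $\ell$ contains two non-overlapping $(n+1)$-crossings. Then $(y_n)$ is not equicontinuous.
\end{lem}
\begin{proof}
By induction there are nested $n$-crossings of length at most $2^{1-n}\ell$.
\end{proof}

\begin{prop}\label{model}
Let $\beta$ be irrational. No almost-periodic sequence $(y_n)_{n\in\Z}$ satisfies
\begin{equation}\label{sine}
|y_{n+1}-\sin(20y_n+2\pi\beta(n+1))|\leq1/2\quad\text{for all $n\in\Z$.}
\end{equation}
\end{prop}
\begin{proof}
Otherwise Lemma \ref{lift} gives equicontinuous functions $y_n(\sigma)$, $\sigma\in\R$, with
$$|y_{n+1}-\sin\Phi_n|\leq1/2,\qquad \Phi_n(\sigma):=20y_n(\sigma)+2\pi\beta(n+1)+\sigma.$$
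Take $\delta=1$. An interval on which $\Phi_n$ oscillates by $2\pi$ is an $(n+1)$-crossing. Since $|y_0|\leq3/2$, we have $\osc_{[0,700]}\Phi_0\geq640>200\pi$, so there is a $1$-crossing of length at most $7$. On an $n$-crossing of length at most $7$ we have $\osc\Phi_n\geq13>4\pi$. This contradicts Lemma \ref{cross}.
\end{proof}

\section{Averaging without almost-periodic motions}

In this section $N\geq3$, $\|\cdot\|$ is the norm of $L^2(\R^N)$, and a {\it solution} is a mild solution in $L^2(\R^N)$ defined for all $t\in\R$.

We begin with the averaged equation. Let $W\in C_c^\infty(\R^N)$ be radial, with $0\leq W\leq1$ and $W=1$ exactly on the closed unit ball. As $s\to\infty$, the min-max eigenvalues of $-\Delta+s(1-W)$ converge to the Dirichlet eigenvalues of the ball, and the same holds in each sector of spherical harmonics. Fix a large $s$, let $\lambda$ be the second eigenvalue, and set
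$$V:=\lambda-s(1-W),\qquad A:=-\Delta-V.$$
The essential spectrum of $A$ starts at $s-\lambda>0$, and $A$ has exactly one negative eigenvalue, which is simple. An orthonormal basis of $\ker A$ is given by the components of $\phi(x)=\psi(|x|)x$, where $\psi>0$ decays exponentially. We decompose $u=\xi\cdot\phi+w$, with $\xi\in\R^N$ and $w\perp\ker A$, and we put
$$D(u):=\epsilon u^3/(1+u^2).$$

\begin{lem}\label{apriori}
If $\epsilon>0$ is small enough, there is $C$ such that every bounded solution of $\dot u+Au+D(u)=h(t)$, with $\|h(t)\|\leq m$, satisfies
$$\|w(t)\|+\min(|\xi(t)|,|\xi(t)|^3)\leq Cm,\quad t\in\R.$$
\end{lem}
\begin{proof}
Let $\gamma(s)=\min(s,s^3)$, $M=\sup|\xi|$ and $M'=\sup\|w\|$. We have $|D'|\leq2\epsilon$ and, with constants independent of $\epsilon$,
$$\|D(\xi\cdot\phi)\|\leq C\epsilon\gamma(|\xi|),\qquad \int D(\xi\cdot\phi)\,\xi\cdot\phi\,dx\geq C^{-1}\epsilon|\xi|\gamma(|\xi|).$$
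Hence $\frac d{dt}|\xi|\leq-C^{-1}\epsilon\gamma(|\xi|)+m+2\epsilon M'$. As $\xi$ is bounded on $\R$, this forces $\epsilon\gamma(M)\leq C(m+2\epsilon M')$. The exponential dichotomy of $A$ on $(\ker A)^\perp$ gives $M'\leq C(m+\epsilon\gamma(M)+\epsilon M')$. For small $\epsilon$ the two inequalities imply the claim.
\end{proof}

We fix such an $\epsilon$, smaller than the modulus of the negative eigenvalue of $A$. We also fix a small open ball $\mathcal B\subset\R^N$ such that $\phi(x)\cdot\phi(x')$ has a positive lower bound for $x,x'\in\mathcal B$. To a nonlinearity $f(x,u)$ we associate the vector field
$$\mathcal Rf(\xi):=\int f(x,\xi\cdot\phi(x))\,\phi(x)\,dx.$$
We call $f$, possibly depending on further variables, {\it localized} if it is smooth, is bounded together with its derivatives, and vanishes for $x\notin\mathcal B$.

\begin{lem}\label{pulse}
Let $R,\eta>0$ and $g\in C^\infty(\R)$. There is a localized function $f_0(s,\vartheta,x,u)$, $\vartheta\in\T$, supported in $0<s<1$ and with $\int f_0\,ds\equiv0$, such that every solution of $d\xi/ds=\mathcal Rf_0(s,\vartheta,\xi)$ with $|\xi(0)|\leq R$ satisfies
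$$|\xi(1)-\sin(g(\xi_1(0))+\vartheta)\,e_1|\leq\eta.$$
\end{lem}
\begin{proof}
Put $S(\xi_1)=\sin(g(\xi_1)+\vartheta)$. Apply successively the map $\xi\mapsto\xi_1e_1$, the time-$t$ flow of $\nabla(\xi_2S(\xi_1))$, and the map $\xi\mapsto t^{-1}\xi_2e_1$. As $t\to0$ the result tends to $S(\xi_1)e_1$, uniformly in $|\xi|\leq R$ and $\vartheta$. The two linear maps are limits of matrices with positive determinant. Every such matrix is a product of exponentials of symmetric matrices, because symmetric matrices generate the Lie algebra $\mathfrak{gl}_N$. Thus our target is approximated by finite compositions of flows of fields $\nabla(U_0+U_1\cos\vartheta+U_2\sin\vartheta)$, with $U_i\in C^\infty(\R^N)$.

Every smooth gradient is a locally uniform limit of fields $\mathcal Rf$ with $f\in C_c^\infty(\mathcal B\times\R)$. Indeed, take $f=m\chi(x)u^{m-1}$, cut off for large $|u|$, with $\chi$ close to the Dirac mass at $x_0\in\mathcal B$. Then $\mathcal Rf$ approximates $\nabla(\xi\cdot\phi(x_0))^m$. The directions of the vectors $\phi(x_0)$ fill an open set, so these powers span the homogeneous polynomials of degree $m$.

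We multiply the resulting nonlinearities by bump functions of $s$ with consecutive supports in $]0,1/2[$. This gives a function $f_1$ with all the required properties, except that $\bar f:=\int f_1\,ds$ need not vanish. Note that $\bar f$ has compact support in $u$. Choose $0\leq\chi\in C_c^\infty(\mathcal B)$, $\chi\neq0$. During $]1/2,1[$ apply successively $M\chi(x)$, $-\bar f$ and $-M\chi(x)$, each multiplied by a bump function of integral one. The first step translates $\xi$ by $M\int\chi\phi\,dx$. For large $M$ this moves $\xi\cdot\phi(x)$ beyond the support of $\bar f$ for all $x\in\mathcal B$. Hence the second step has no effect, and the third undoes the first.
\end{proof}

\begin{prop}\label{scale}
There are a localized function $f(\theta_1,\theta_2,x,u)$, with mean zero over $(\theta_1,\theta_2)\in\T^2$, and numbers $r_*,\eta_*,s_*\in\,]0,1[$ with the following property. Let $0<r\leq r_*$, $0<\beta<1$ and $\|h(t)\|\leq\eta_*r^3$, and let $u$ be a bounded solution of
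$$\dot u+Au+D(u)=r^3f(r^2t,\beta r^2t,x,u/r)+h(t).$$
Then $y_n:=r^{-1}\xi_1((2\pi n+s_*)/r^2)$ satisfies (\ref{sine}) with $1/4$ in place of $1/2$.
\end{prop}
\begin{proof}
By rotational symmetry, $\mathcal R(\epsilon u^3)(\xi)=\kappa|\xi|^2\xi$ with $\kappa>0$. Let $\Psi(y)=y(1+4\pi\kappa y^2)^{-1/2}$, and choose a smooth $g$ with $g(\Psi(y))=20y$ for $|y|\leq2$. Apply Lemma \ref{pulse} with $R=(2\pi\kappa)^{-1/2}$ and a small $\eta$, and set $f=s_*^{-1}f_0(\theta_1/s_*,\theta_2,x,u)$ for $0\leq\theta_1\leq2\pi$. Consider a solution, for $s\geq2\pi(n-1)$, of
\begin{equation}\label{red}
d\zeta/ds=-\kappa|\zeta|^2\zeta+\mathcal Rf(s,\beta s,\zeta).
\end{equation}
Between two pulses $\zeta$ is mapped to $\zeta(1+2\kappa(2\pi-s_*)|\zeta|^2)^{-1/2}$, so $|\zeta(2\pi m)|\leq R$ for $m\geq n$. As $s_*\to0$, the evolution during a pulse converges uniformly to that of Lemma \ref{pulse}, with $\vartheta=2\pi\beta m$. So, for small $s_*$,
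$$|\zeta(2\pi m+s_*)-\sin(g(\zeta_1(2\pi m))+2\pi\beta m)e_1|\leq2\eta,\quad m\geq n.$$
The case $m=n$ gives $\zeta_1(2\pi(n+1))=\Psi(\zeta_1(2\pi n+s_*))+O(\eta+s_*)$. We insert this in the case $m=n+1$. If $\eta$, and then $s_*$, are small, the numbers $\zeta_1(2\pi m+s_*)$ satisfy the $n$-th inequality in (\ref{sine}) with $1/8$ in place of $1/2$.

Now let $u$ be as in the statement. Lemma \ref{apriori} gives $|\xi|\leq Cr$ and $\|w\|\leq Cr^3$. Since $|D(a+b)-\epsilon a^3|\leq C(|a|^5+a^2|b|+b^2)$, the bounded function $\zeta(s)=r^{-1}\xi(s/r^2)$ satisfies (\ref{red}) up to an error $O(r^2+\eta_*)$. We conclude by Gronwall's inequality on intervals of length $6\pi$.
\end{proof}

We can now superpose infinitely many scales.

\begin{thm}\label{thmA}
Let $\alpha\in\R^2$ have rationally independent components. There is a bounded continuous function $G(\theta,x,u)$, with mean zero over $\theta\in\T^2$, such that
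$$F(\tau,x,u):=V(x)u-D(u)+G(\tau\alpha,x,u)$$
has the following properties.
\begin{enumerate}
\item The only bounded solution of the averaged equation is $0$, and its Conley index is that of the pointed circle. Equation (\ref{par}) has a recurrent solution for all large $\omega$.
\item There are $\omega_j\to\infty$ and $\eta_j>0$ such that no almost-periodic $u\colon\R\to L^2(\R^N)$ solves
\begin{equation}\label{pert}
u_t-\Delta u=F(\omega_jt,x,u)+h(t)\quad\text{with}\quad\|h(t)\|\leq\eta_j(1+\|u(t)\|).
\end{equation}
\end{enumerate}
\end{thm}
\begin{proof}
Choose a geometric sequence $r_j\leq r_*$ which decreases so fast that $|\mathcal B|^{1/2}\sup|f|\sum_{i>j}r_i^3\leq\eta_*r_j^3/3$. We take
$$G=\sum_{j\geq1}G_j,\qquad G_j(\theta,x,u)=r_j^3f(m_j\cdot\theta,m_j'\cdot\theta,x,u/r_j),$$
where the linearly independent vectors $m_j,m_j'\in\Z^2$ will be chosen inductively. Whatever the choices, $G$ has mean zero and obeys fixed bounds. Suppose that $\eta_j$ is below a fixed constant. Then, by Lemma \ref{apriori} and parabolic smoothing, all bounded solutions of (\ref{pert}) lie in a fixed ball of $C^{1/2}(\R,L^2)$, for any value of $\omega_j$.

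Assume that $G_i$ has been chosen for $i<j$. For $u$ in that ball put
$$h_\omega(t)=\sum_{i<j}G_i(\omega t\alpha,\cdot,u(t)),\qquad v(t)=\int_{-\infty}^te^{-(t-s)(A+\lambda_0)}h_\omega(s)\,ds,$$
where $A+\lambda_0\geq1$. As $\omega\to\infty$, the integrals of $h_\omega$ over intervals of length at most one tend to zero in $L^2$, uniformly in the interval and in $u$. To see this, freeze $u$ on short subintervals and use that the functions $G_i(\cdot,x,u)$ are equicontinuous and have mean zero. It follows that $\sup\|v\|\to0$ uniformly in $u$: discard a short interval $[t-\delta,t]$ and integrate by parts in the rest. Therefore there is $\omega_j^*\geq j$ such that, for $\omega\geq\omega_j^*$,
$$(\lambda_0+2\epsilon+\sup|f_u|)\|v\|\leq\eta_*r_j^3/3,\qquad21\|v\|\leq r_j/4.$$
Choose $m_j,m_j'$ with $0<m_j'\cdot\alpha<m_j\cdot\alpha\leq r_j^2/\omega_j^*$, and set
$$\omega_j=r_j^2/(m_j\cdot\alpha),\qquad\beta=(m_j'\cdot\alpha)/(m_j\cdot\alpha).$$
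Note that $\beta$ is irrational. Finally, take $\eta_j$ so small that $\|h\|\leq\eta_*r_j^3/3$ for every bounded solution $u$ of (\ref{pert}).

For such a solution, $u-v$ satisfies the hypotheses of Proposition \ref{scale} with $r=r_j$. Hence the sequence $y_n$ formed from $u$ itself satisfies (\ref{sine}). By Proposition \ref{model} it is not almost-periodic, and so neither is $u$. This proves (2).

The first claim in (1) is Lemma \ref{apriori} with $m=0$. The others follow from Theorems 5.6 and 5.7 of \cite{prizzi}, whose hypotheses hold for the following reasons. The map $\tau\mapsto(F(\tau,\cdot,0),F_u(\tau,\cdot,\cdot))$ is almost-periodic in $L^2\times L^\infty$. For a bounded, compactly supported function $g_0$ we have
$$|F_\tau|\leq g_0(x),\qquad Fu\leq-(s-\lambda)u^2+g_0(x)(1+u^2).$$
The average is asymptotically linear, and its linear part at infinity, $A+\epsilon$, is invertible with exactly one negative eigenvalue.
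\end{proof}

\section{The action and its properties}

We turn to the equation
\begin{equation}\label{D}
\ddot x+c\dot x+kx+x^3=\Lambda p_\theta(t)+h(t),\qquad p_\theta(t):=P(\theta+t\alpha),
\end{equation}
where $c\geq1$, $P\in C^\infty(\T^d)$, $\alpha\in\R^d$ has rationally independent components, and $h$ is measurable with $|h|\leq\Lambda^{1/2}$. Our first assumption is
\begin{itemize}
\item[\bf(P1)] {\it the set $Z:=P^{-1}(0)$ is nonempty, and $\alpha\cdot\nabla P\neq0$ on $Z$.}
\end{itemize}
The linear flow on $\T^d$ is minimal, so for $\theta\in Z$ the function $p_\theta$ has a first positive zero $\tau(\theta)$. The function $\tau$ is smooth, and $0<\tau_-\leq\tau\leq\tau_+$. We define on $Z$
$$a(\theta):=\int_0^{\tau(\theta)}|p_\theta|^{1/3}dt,\qquad\kappa(\theta):=\int_0^{\tau(\theta)}e^{-ct}|p_\theta|^{-2/3}dt.$$
Both are positive and smooth, because $p_\theta(s\tau(\theta))/(s(1-s))$ is smooth and does not vanish on $Z\times[0,1]$. Our second assumption is
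\begin{itemize}
\item[\bf(P2)] {\it the function $a$ is not locally constant on $Z$.}
\end{itemize}
For $d\geq2$, {\bf(P2)} holds on an open dense subset of the functions satisfying {\bf(P1)}, as one sees by modifying $P$ near a point outside $Z$.

Set $\mu=\Lambda^{-1/4}$, $t=\mu T$, $x=X/\mu$ and $q(T)=p_\theta(\mu T)/\mu$. Then (\ref{D}) becomes
\begin{equation}\label{S}
X'=Y,\qquad Y'=q-X^3-c\mu Y+e,\qquad|e|\leq\mu+|k|\mu^2|X|.
\end{equation}
We denote by $C_0$ constants which depend only on $P$ and $\alpha$, while $C$ may also depend on $c$ and $k$. If $T_n$, $n\in\Z$, are the consecutive zeros of $q$, then
\begin{equation}\label{q}
C_0^{-1}\min_n|T-T_n|\leq|q(T)|\leq C_0/\mu,\qquad|q'|\leq C_0,\qquad|q''|\leq C_0\mu.
\end{equation}

For frozen $q$, the level sets of $H=Y^2/2+X^4/4-qX$ are closed convex curves around $(q^{1/3},0)$. Let $2\pi I(X,Y,q)$ be the area enclosed by the curve through $(X,Y)$, and let $2\pi/\Omega(X,Y,q)$ be its period. The {\it action} $I$ and the {\it frequency} $\Omega>0$ are smooth on $\R^3\setminus\{0\}$. At the equilibria, which are non-degenerate for $q\neq0$, this follows from the Morse lemma with parameters. Under the scaling $(\lambda X,\lambda^2Y,\lambda^3q)$, the functions $I$ and $\Omega$ are homogeneous of degrees $3$ and $1$. Put
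$$\rho:=(1+I+|q|)^{1/3}.$$
Outside a neighborhood of the origin, a continuous function homogeneous of degree $m$ is $O(\rho^m)$. Denoting by $\langle\cdot\rangle$ the time average over a frozen orbit, we have
$$\partial_YI=Y/\Omega,\qquad\partial_qI=(\langle X\rangle-X)/\Omega,\qquad\langle Y\partial_YI\rangle=I.$$
Since $Y^2/2\leq H-\min H=\int_0^I\Omega\,dI\leq C_0\rho I$, we also have
\begin{equation}\label{IY}
|\partial_YI|\leq C_0(1+I)^{1/2}\rho^{-1/2}.
\end{equation}

The next proposition uses the standard correction of an adiabatic invariant (see \cite{AKN}). The point is that it applies to all bounded solutions, with a bound independent of $c$.

\begin{prop}\label{action}
There is $M_0$, depending only on $P$ and $\alpha$, with the following property. If $\mu$ is small enough, depending on $c$ and $k$, then $I\leq M_0$ along every solution of (\ref{S}) which is bounded on $\R$. Moreover, if $L\geq1$ and $T_n+L\leq S\leq T\leq T_{n+1}-L$, then
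\begin{equation}\label{decay}
|I(T)-e^{-c\mu(T-S)}I(S)|\leq C(L^{-1/3}+\mu^{1/6}).
\end{equation}
\end{prop}
\begin{proof}
The derivative along (\ref{S}) is $\mathcal D+\mathcal E$, where
$$\mathcal D=Y\partial_X+(q-X^3)\partial_Y,\qquad\mathcal E=q'\partial_q+(e-c\mu Y)\partial_Y.$$
Let $\Phi_s$ be the flow of $\mathcal D$. If $\langle g\rangle=0$, then $\chi=\frac\Omega{2\pi}\int_0^{2\pi/\Omega}s\,g\circ\Phi_s\,ds$ solves $\mathcal D\chi=g$. Taking $g=\partial_qI$ and $g=Y\partial_YI-I$, we obtain functions $\chi_1$ and $\chi_2$, smooth off the origin and homogeneous of degrees $-1$ and $2$. We cut them off near the origin and set $\tilde I=I-q'\chi_1+c\mu\chi_2$. This function is locally Lipschitz along solutions, and almost everywhere
\begin{multline}\label{ident}
\tilde I'+c\mu I=q'(\partial_qI-\mathcal D\chi_1)-c\mu(Y\partial_YI-I-\mathcal D\chi_2)\\
+e\,\partial_YI-q''\chi_1-q'\mathcal E\chi_1+c\mu\,\mathcal E\chi_2.
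\end{multline}
The two brackets are bounded and compactly supported. By homogeneity, the right hand side is bounded in modulus by
$$C_0\rho^{-4}+C(\mu\rho^{-1}+\mu^2\rho^2+\mu|\partial_YI|).$$
Similarly, $|\tilde I-I|\leq C_0\rho^{-1}+C\mu\rho^2$. Using (\ref{IY}) and $\mu\rho^3\leq C_0(1+I)$, we get
\begin{align*}
|\tilde I-I|&\leq C_0\rho^{-1}+C\mu^{1/3}(1+I),\\
|\tilde I'+c\mu\tilde I|&\leq C_0\rho^{-4}+C\mu(1+I)\rho^{-1/2}.
\end{align*}
By (\ref{q}), on any interval of length $1/\mu$ we have $\int\rho^{-4}\leq C_0$ and $\mu\int\rho^{-1/2}\leq C_0\mu^{1/6}$. Since $c\geq1$, variation of constants from $-\infty$ gives
$$\sup I\leq C_0+C\mu^{1/6}(1+\sup I).$$
This proves the first claim. On $[T_n+L,T_{n+1}-L]$, both $\rho^{-1}$ and $\int\rho^{-4}$ are $O(L^{-1/3})$, and (\ref{decay}) follows.
\end{proof}

Near a zero of $q$, system (\ref{S}) is approximated by the {\it inner equation}
\begin{equation}\label{inner}
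X''+X^3=\beta T,\qquad(X,X')(0)=z,
\end{equation}
where $\beta$ belongs to the compact set $B:=(\alpha\cdot\nabla P)(Z)\subset\R\setminus\{0\}$. Let $I_T(\beta,z)$ be the action of its solution at time $T$, with $q=\beta T$. Identity (\ref{ident}), with $\mu=e=0$, gives $|\tilde I'|\leq C_0\rho^{-4}$. So the solution is global, the limits $J^\pm:=\lim_{T\to\pm\infty}I_T$ exist, and
\begin{equation}\label{J}
|I_{\pm L}-J^\pm|\leq C_0(1+L)^{-1/3}\quad\text{on $B\times\R^2$, for $L\geq0$.}
\end{equation}
In particular, $J^\pm$ are continuous and tend to infinity with $|z|$. The following lemma says that no solution can cross a zero of the force without oscillating, either before or after.

\begin{lem}\label{kick}
There is $\gamma>0$ such that $J^++J^-\geq6\gamma$ on $B\times\R^2$.
\end{lem}
\begin{proof}
It suffices to exclude a common zero, and by scaling we may take $\beta=1$. We show that $J^+=0$ implies $X(0)>0$. By the symmetry $(T,X)\mapsto(-T,-X)$, $J^-=0$ then implies $X(0)<0$, and the lemma follows.

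Let $J^+=0$. Put $X_1=T^{1/3}+\frac2{27}T^{-7/3}$, $g=X_1'/X_1$ and $\xi=X-X_1$. Then
$$\xi''+3X_1^2\xi+3X_1\xi^2+\xi^3=R,\qquad R=O(T^{-13/3}).$$
Since $I_T\to0$, we have $\xi=o(T^{-1/6})$ and $\xi'=o(T^{1/6})$. Hence, for large $T$,
$$E:=X_1^{-1}\bigl(\tfrac12\xi'^2+\tfrac32X_1^2\xi^2+X_1\xi^3+\tfrac14\xi^4+\tfrac12g\xi\xi'\bigr)$$
is comparable to $T^{-1/3}\xi'^2+T^{1/3}\xi^2$ and tends to zero. Differentiation gives
$$X_1E'=-g(\tfrac32X_1\xi^3+\tfrac34\xi^4)+\tfrac12(g'-g^2)\xi\xi'+R(\xi'+\tfrac12g\xi),$$
so $|E'|\leq C(T^{-3/2}E+T^{-9/2}E^{1/2})$. Integrating from $+\infty$, we find $E=O(T^{-7})$. Consequently $X\sim T^{1/3}$, $Y=X'\sim\frac13T^{-2/3}$ and $T-X^3\to0$.

Now consider
$$Q:=\tfrac12(T-X^3)^2-Y+\tfrac32X^2Y^2,\qquad Q'=3XY^3.$$
We have just seen that $Q\to0$. Let $S_0\geq0$ be minimal such that $X>0$ and $Y>0$ on $]S_0,\infty[$. Then $Q<0$ on $[S_0,\infty[$, which implies
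\begin{equation}\label{23}
0<Y\quad\text{and}\quad X^2Y<2/3\quad\text{on $[S_0,\infty[$.}
\end{equation}
Suppose that $X(0)\leq0$. Then $X(S_0)=0$, and $X''=T-X^3$ is positive immediately to the right of $S_0$. Since $Y\to0$, $X''$ has a first zero $S_1>S_0$. By convexity on $[S_0,S_1]$,
$$Y(S_1)\geq\frac{X(S_1)}{S_1-S_0}\geq\frac{X(S_1)}{S_1}=X(S_1)^{-2}.$$
This contradicts (\ref{23}).
\end{proof}

We also need an angle. The frozen system with $q=1$ and $X=1+u$ is
$$u'=v,\qquad v'=-3u-3u^2-u^3.$$
Let $i(u,v)$ be its action. Let $\psi(u,v)\in\T$ be its angle variable, that is, the frequency multiplied by the time elapsed since crossing the positive $u$-axis. In polar coordinates $\psi$ is smooth up to radius zero, so $|\nabla\psi|\leq C_0/|(u,v)|$ near the origin. For $u''+\omega_0^2u+a_2u^2+a_3u^3=0$, an oscillation of small amplitude $r$ has frequency $\omega_0+\bigl(\frac{3a_3}{8\omega_0}-\frac{5a_2^2}{12\omega_0^3}\bigr)r^2+o(r^2)$ (see \cite[\S28]{LL}). In our case $i\sim\sqrt3\,r^2/2$, so the frequency is
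\begin{equation}\label{twist}
\sqrt3-\tfrac7{12}\,i+O(i^2).
\end{equation}
Along a solution of (\ref{S}) or (\ref{inner}), where $q\neq0$, we set
$$X_0=q^{1/3},\qquad u=\frac X{X_0}-1,\qquad v=\frac{Y-X_0'}{X_0|X_0|},\qquad\varphi=\psi(u,v).$$
By homogeneity, (\ref{IY}) and $X_0'=O(|q|^{-2/3})$, for bounded $I$ and $|q|\geq1$ we have
\begin{equation}\label{iI}
|q|\,i(u,v)=I(X,Y-X_0',q)=I+O(|q|^{-5/6}).
\end{equation}
So $\varphi$ is well defined when $I$ stays in a compact subset of $]0,\infty[$ and $|q|$ is large.

\begin{lem}\label{angle}
Fix $\iota>0$. Along (\ref{S}), wherever $\iota\leq I\leq M_0$ and $|q|$ is large enough,
$$\varphi'=\sqrt3\,|q|^{1/3}-\tfrac7{12}\,I\,|q|^{-2/3}+O(|q|^{-1}),$$
uniformly for small $\mu$.
\end{lem}
\begin{proof}
Put $g=X_0'/X_0$ and $R=e-X_0''-c\mu X_0'$. Then
\begin{align*}
u'&=|X_0|v-gu,\\
v'&=-|X_0|(3u+3u^2+u^3)-(2g+c\mu)v+R/(X_0|X_0|).
\end{align*}
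By (\ref{q}), each of $g$, $\mu$ and $R$ is $O(|q|^{-1})$. By (\ref{iI}), $|(u,v)|$ is comparable to $|q|^{-1/2}$. Hence $\varphi'$ equals $|X_0|$ times (\ref{twist}), up to $O(|q|^{-1})$. It remains to insert (\ref{iI}).
\end{proof}

\section{Large forces}

We fix $c_0\geq1$ such that
\begin{equation}\label{c0}
M_0e^{-c_0\tau_-}<\gamma.
\end{equation}
Let $c\geq c_0$ and $k\in\R$ be given, and put
$$\gamma':=\gamma e^{-c\tau_+},\qquad\delta:=\gamma'/20.$$
We denote by $\varphi_T(\beta,z)$ the angle at time $T$ of the solution of (\ref{inner}). The oscillation of an angle along a path is that of a continuous real lift. The next lemma turns winding before a zero of the force into a change of action after it.

\begin{lem}\label{wind}
For every sufficiently large $L$ there is $K$ such that the following holds for all $\beta\in B$ and all paths in $\{z\mid\gamma'\leq J^-(\beta,z)\leq\gamma\}$:
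\begin{enumerate}
\item $\osc\varphi_L\leq K$;
\item if $\osc J^+\leq\delta$, then $\osc\varphi_{-L}\leq K$.
\end{enumerate}
\end{lem}
\begin{proof}
The flow of (\ref{inner}) consists of area-preserving diffeomorphisms of the plane. So the sets $\{I_T\leq s\}$, $s>0$, are nested closed discs of area $2\pi s$ around the unique zero of $I_T$. Consider the disc and the annulus
$$\Delta=\{I_{-L}\leq2\gamma\},\qquad\mathcal N=\{\gamma'/2\leq I_{-L}\leq2\gamma\}.$$
Take $L$ so large that the error in (\ref{J}) is less than $\delta$. By Lemma \ref{kick}, $I_L\geq3\gamma$ on $\Delta$. For large $L$, the angle $\varphi_L$ is therefore continuous on $\Delta$, and $\varphi_{-L}$ is continuous on $\mathcal N$. Our paths lie in the interior of $\mathcal N$, with a margin, and in case (2) they satisfy $\osc I_L\leq3\delta$. By uniform continuity in $\beta$, it suffices to treat finitely many values of $\beta$, provided we allow all paths in $\mathcal N$ and assume in (2) only that $\osc I_L\leq4\delta$.

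Claim (1) holds because $\varphi_L$ has a bounded real lift on the disc $\Delta$.

In case (2) the path lies in one of finitely many sets
$$\mathcal A=\{m\delta\leq I_L\leq(m+5)\delta\},\quad m\in\Z.$$
The area of $\mathcal A$ is at most $10\pi\delta$, while the hole $\{I_{-L}<\gamma'/2\}$ of $\mathcal N$ has area $\pi\gamma'=20\pi\delta$. So the hole meets a component of $\R^2\setminus\mathcal A$. This component is either unbounded or contains the zero of $I_L$. In both cases it contains a point outside $\Delta$. Hence some arc in $\mathcal N\setminus\mathcal A$ joins the two boundary curves of $\mathcal N$. In the universal cover $\R\times[0,1]$ of $\mathcal N$, each lift of this arc separates the two ends. A lift of our path which starts in a fixed fundamental domain thus stays in a fixed compact set, on which the lift of $\varphi_{-L}$ is bounded.
\end{proof}

We now have all the ingredients for the main result.

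\begin{thm}\label{thmB}
Assume {\bf(P1)} and {\bf(P2)}. There is $c_0$ such that, for all $c\geq c_0$ and $k\in\R$, there is $\Lambda_0$ with the following property: if $\Lambda\geq\Lambda_0$, $\theta\in\T^d$ and $|h|\leq\Lambda^{1/2}$, then equation (\ref{D}) has no almost-periodic solution.
\end{thm}
\begin{proof}
Suppose that $x$ is an almost-periodic solution. Below, $o(1)$ refers to $\mu\to0$, and all estimates are uniform in the solution, in $n$ and in the parameter $\sigma$.

{\it Step 1: continuation in the phase.} Since $x$ and $\ddot x+c\dot x$ are bounded, so are $\dot x$ and $\ddot x$. Thus $\dot x$ is uniformly continuous, hence almost-periodic. By {\bf(P2)} there are $\theta_*\in Z$ and a vector $w$ tangent to $Z$ at $\theta_*$ with $da(w)\neq0$. Apply Lemma \ref{lift} to $(x,\dot x)$, and take weak-$*$ limits of the translates of $h$. We obtain bounded solutions $x_\sigma$ of (\ref{D}) with phase $\theta_*+\sigma w$ and with perturbations $|h_\sigma|\leq\Lambda^{1/2}$. The map $\sigma\mapsto(x_\sigma,\dot x_\sigma)$ is continuous in the uniform norm. We restrict $\sigma$ to $[0,\mu^{1/2}]$.

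By {\bf(P1)}, the consecutive zeros $t_n(\sigma)$ of $p_{\theta_*+\sigma w}$, numbered so that $t_0(0)=0$, are smooth and satisfy $|dt_n/d\sigma|\leq C_0$. So the curves
$$\theta_n(\sigma):=\theta_*+\sigma w+t_n(\sigma)\alpha\in Z$$
are Lipschitz uniformly in $n$, and $d\theta_0/d\sigma=w$ at $\sigma=0$. Let $z_n(\sigma)$ be the rescaled state $(X,Y)$ of $x_\sigma$ at $T_n=t_n(\sigma)/\mu$, and set
$$\beta_n:=\alpha\cdot\nabla P(\theta_n(0)),\qquad y_n(\sigma):=J^+(\beta_n,z_n(\sigma)).$$
For fixed $\mu$, the pairs $(x_\sigma,\dot x_\sigma)$ are uniformly Lipschitz in $t$. Therefore {\it the sequence $(y_n)$ is equicontinuous}.

{\it Step 2: the actions.} The points $z_n$ are bounded by Proposition \ref{action}, and $q'(T_n)=\beta_n+o(1)$. Hence, on $[T_n-L,T_n+L]$ with $L$ fixed, the solution differs by $o(1)$ from the translated solution of (\ref{inner}) with data $(\beta_n,z_n)$. By (\ref{decay}) and (\ref{J}), for every fixed $L\geq1$,
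\begin{equation}\label{prof}
|I(T)-e^{-c\mu(T-T_n)}y_n|\leq CL^{-1/3}+o(1)\quad\text{on $[T_n+L,T_{n+1}-L]$.}
\end{equation}
Since $L$ is arbitrary, we also get
$$y_n\leq M_0+o(1),\qquad J^-(\beta_{n+1},z_{n+1})=e^{-c\tau(\theta_n)}y_n+o(1).$$
For small $\mu$, (\ref{c0}) now gives $J^-(\beta_n,z_n)\leq\gamma$ for all $n$. Then $y_n\geq5\gamma$ by Lemma \ref{kick}, and in turn $J^-(\beta_n,z_n)\geq\gamma'$. So Lemma \ref{wind} applies to all the paths $z_n$. We fix $L$ as in that lemma, and so large that Lemma \ref{angle}, with $\iota=\gamma'$, applies on all the intervals $[T_n+L,T_{n+1}-L]$. This is possible by (\ref{prof}).

{\it Step 3: the angles.} Let $\varphi_n^\pm(\sigma)$ be the angle of $x_\sigma$ at time $T_n\pm L$. Modulo $2\pi$, it differs by $o(1)$ from $\varphi_{\pm L}(\beta_n,z_n(\sigma))$. We define crossings of $(y_n)$ with the number $\delta$ fixed above. Lemma \ref{wind} yields:
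\begin{itemize}
\item[(i)] $\osc\varphi_n^+\leq K+1$ on $[0,\mu^{1/2}]$;
\item[(ii)] every compact interval on which $\osc\varphi_n^-\geq K+1$ is an $n$-crossing.
\end{itemize}
Integrate the formula of Lemma \ref{angle} over $[T_n+L,T_{n+1}-L]$. The first term gives $\sqrt3\,\mu^{-4/3}a(\theta_n)+O(1)$, and the remainder gives $O(\log(1/\mu))$. In the second term we use (\ref{prof}) with an arbitrarily large $L'$ in place of $L$; the two end pieces of length $L'$ contribute only $O(L'^{1/3})$. With continuous lifts, we arrive at
\begin{equation}\label{phase}
\begin{split}
\varphi_{n+1}^-(\sigma)=\varphi_n^+(\sigma)&+\sqrt3\,\mu^{-4/3}a(\theta_n(\sigma))\\
&-\tfrac7{12}\,\mu^{-1/3}\bigl(\kappa(\theta_n(0))\,y_n(\sigma)+o(1)\bigr).
\end{split}
\end{equation}

{\it Step 4: the crossings.} On $[0,\mu^{1/2}]$ the function $a(\theta_0(\sigma))$ oscillates by at least $C^{-1}\mu^{1/2}$. By (i) and (\ref{phase}), $\varphi_1^-$ oscillates there by at least $C^{-1}\mu^{-5/6}$. By (ii) there are at least $C^{-1}\mu^{-5/6}$ non-overlapping $1$-crossings. One of them has length at most $\ell:=C\mu^{4/3}$.

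Now let $S$ be any $n$-crossing of length at most $\ell$. The first two terms on the right of (\ref{phase}) have oscillation $O(1)$ on $S$. Hence
$$\osc_S\varphi_{n+1}^-\geq\tfrac7{12}\,\mu^{-1/3}(\delta\min\kappa-o(1))\geq2(K+1)$$
for small $\mu$. By (ii), $S$ contains two non-overlapping $(n+1)$-crossings. In view of Lemma \ref{cross}, this contradicts Step 1.
\end{proof}

We end with the case of two harmonics.

\begin{thm}\label{tones}
For every $b\in\,]0,1[$ there is $c_0(b)$ with the following property. If $c\geq c_0(b)$, $k\in\R$ and $\nu\in\,]0,1[$ is irrational, then, for all sufficiently large $\Lambda$ and all $h$ with $|h|\leq\Lambda^{1/2}$, equation (\ref{two}) has no almost-periodic solution.
\end{thm}
\begin{proof}
Take $P=\cos\theta_1+b\cos\theta_2$ and $\alpha=(1,\nu)$. Then $|(p_\theta,\dot p_\theta)|\geq1-b$, so {\bf(P1)} holds. The set $\{P>0\}$ is the strip $|\theta_1|<\arccos(-b\cos\theta_2)$, and all orbits enter it through the same component of $Z$. Consider the orbit segments in this strip through $(0,0)$ and $(0,\pi)$. Along them the force is $\cos t+b\cos\nu t$ and $\cos t-b\cos\nu t$, respectively. Since $\cos\nu t>0$ on $[-\pi/2,\pi/2]$, the time interval of the first segment contains $[-\pi/2,\pi/2]$, and that of the second is contained in it. The corresponding values of $a$ thus lie strictly on opposite sides of $\int_{-\pi/2}^{\pi/2}(\cos t)^{1/3}dt$. This proves {\bf(P2)}, and Theorem \ref{thmB} applies.

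The constants in (\ref{c0}) depend only on those in (\ref{q}) and on $\tau_-$. These can be chosen independently of $\nu$, because $|p_\theta|,|\dot p_\theta|,|\ddot p_\theta|\leq2$, $|(p_\theta,\dot p_\theta)|\geq1-b$ and $\tau\leq2\pi$.
\end{proof}

For an additive subgroup $\mathcal M\subset\R$, let $AP(\mathcal M)$ be the space of real almost-periodic functions with frequencies in $\mathcal M$, with the uniform norm.

\begin{cor}\label{dense}
Let $c>0$ and $k\in\R$. The forces $f$ for which (\ref{duf}) has an almost-periodic solution are dense in $AP(\mathcal M)$ if and only if any two elements of $\mathcal M$ are rationally dependent.
\end{cor}
\begin{proof}
If any two elements are dependent, then periodic trigonometric polynomials are dense in $AP(\mathcal M)$. All solutions of (\ref{duf}) are bounded in the future, as one sees by adding a small multiple of $x\dot x$ to the energy. A periodic planar system with this property has a periodic solution \cite{massera}.

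Otherwise $\mathcal M$ contains independent elements $0<\omega_2<\omega_1\leq c/c_0(1/2)$. Let $f=\Lambda(\cos\omega_1t+\frac12\cos\omega_2t)+h$ with $|h|\leq1$. The substitution $x(t)=\omega_1\tilde x(\omega_1t)$ turns (\ref{duf}) into (\ref{two}), with damping $c/\omega_1$, amplitude $\Lambda/\omega_1^3$ and a perturbation bounded by $\omega_1^{-3}$. For large $\Lambda$, Theorem \ref{tones} gives a ball of radius one in $AP(\mathcal M)$ in which no force admits an almost-periodic solution.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov, A.~I. Neishtadt, {\it Mathematical Aspects of Classical and Celestial Mechanics}, 3rd ed., Springer, 2006.
\bibitem{BM} N.~N. Bogolyubov, Y.~A. Mitropolsky, {\it Asymptotic Methods in the Theory of Non-linear Oscillations}, Gordon and Breach, 1961.
\bibitem{BS} J.~G. Byatt-Smith, Regular and chaotic solutions of Duffing's equation for large forcing, IMA J. Appl. Math. 37 (1986).
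\bibitem{CT} J. Campos, M. Tarallo, Nonmonotone equations with large almost periodic forcing terms, J. Differential Equations 254 (2013).
\bibitem{dancer} E.~N. Dancer, On the existence of two-dimensional invariant tori for scalar parabolic equations with time periodic coefficients, Ann. Scuola Norm. Sup. Pisa 18 (1991).
\bibitem{ES} G. Eilenberger, K. Schmidt, Poincar\'e maps of Duffing-type oscillators and their reduction to circle maps, I, J. Phys. A 25 (1992).
\bibitem{FF} A.~M. Fink, P.~O. Frederickson, Ultimate boundedness does not imply almost periodicity, J. Differential Equations 9 (1971).
\bibitem{GV} G. Gentile, F. Vaia, Response solutions for strongly dissipative quasi-periodically forced systems with arbitrary nonlinearities and frequencies, arXiv:2003.03865.
\bibitem{HO} B.~R. Hunt, E. Ott, Fractal properties of robust strange nonchaotic attractors, Phys. Rev. Lett. 87 (2001).
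\bibitem{johnson} R.~A. Johnson, A linear, almost periodic equation with an almost automorphic solution, Proc. Amer. Math. Soc. 82 (1981).
\bibitem{KK} I. Karafyllis, M. Krstic, On the existence of almost periodic solutions with applications to global entrainment, arXiv:2607.10838.
\bibitem{LL} L.~D. Landau, E.~M. Lifshitz, {\it Mechanics}, 3rd ed., Pergamon, 1976.
\bibitem{LS} C.~E. Langenhop, G. Seifert, Almost periodic solutions of second order nonlinear differential equations with almost periodic forcing, Proc. Amer. Math. Soc. 10 (1959).
\bibitem{massera} J.~L. Massera, The existence of periodic solutions of systems of differential equations, Duke Math. J. 17 (1950).
\bibitem{moser} J. Moser, Combination tones for Duffing's equation, Comm. Pure Appl. Math. 18 (1965).
\bibitem{opial} Z. Opial, Sur une \'equation diff\'erentielle presque-p\'eriodique sans solution presque-p\'eriodique, Bull. Acad. Polon. Sci. 9 (1961).
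\bibitem{ortega} R. Ortega, Degree theory and almost periodic problems, in {\it Differential Equations, Chaos and Variational Problems}, Birkh\"auser, 2008, 345--356.
\bibitem{PF} A. Pikovsky, U. Feudel, Characterizing strange nonchaotic attractors, Chaos 5 (1995).
\bibitem{polacik} P. Pol\'a\v cik, High-dimensional $\omega$-limit sets and chaos in scalar parabolic equations, J. Differential Equations 119 (1995).
\bibitem{prizzi} M. Prizzi, Averaging, Conley index continuation and recurrent dynamics in almost-periodic parabolic equations, J. Differential Equations 210 (2005). Theorem numbers refer to the arXiv version of 2004.
\bibitem{PR} M. Prizzi, K.~P. Rybakowski, Complicated dynamics of parabolic equations with simple gradient dependence, Trans. Amer. Math. Soc. 350 (1998).
\bibitem{stoker} J.~J. Stoker, {\it Nonlinear Vibrations in Mechanical and Electrical Systems}, Interscience, 1950.
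\bibitem{WL} F. Wang, R. de la Llave, Response solutions to quasi-periodically forced systems, even to possibly ill-posed PDEs, with strong dissipation and any frequency vectors, arXiv:1907.02835.
\bibitem{WZJ} J. Wang, Q. Zhou, T. J\"ager, Genericity of mode-locking for quasiperiodically forced circle maps, arXiv:1607.01700.
\bibitem{ward} J.~R. Ward, Jr., Averaging, homotopy, and bounded solutions of ordinary differential equations, Differential Integral Equations 3 (1990).
\bibitem{ZL} V.~V. Zhikov, B.~M. Levitan, Favard theory, Russian Math. Surveys 32 (1977).
\end{thebibliography}

\end{document}
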